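\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}
\newcommand{\U}{\mathbb U}
\newcommand{\G}{\mathcal G}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\cat}{{}^\frown}

\title[Analysable covers and simplicial groupoids]{The groupoid-cover correspondence for analysable covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equivalence between internal covers of a theory $T$ and definable connected groupoids in $T$, due to Hrushovski and to Haykazyan and Moosa, is extended to covers that are analysable in any finite number of steps. Nothing is assumed about independence or stable embeddedness of the fibres, or about the language. Groupoids are replaced by simplicial groupoids indexed by finite trees. These can always be taken pro-definable and satisfying a Kan condition. When the language is finitely generated they can instead be taken definable in every degree. Examples over $\operatorname{ACF}_0$ show that the two normal forms cannot be combined, and that no finite amount of definable data suffices.
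\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
A definable set is {\em analysable} in another when it is reached from it by finitely many definable fibrations with internal fibres. The standard example lives in a differentially closed field. The logarithmic derivative maps the solutions of $\delta(\delta x/x)=0$ onto the constants, and each fibre is a coset of the multiplicative group of constants, yet the total space is not internal to the constants. Taking further preimages gives towers of any height. We ask how such a tower can be described from within its base.

For internal sets the answer is due to Hrushovski~\cite{Hr}: internal covers of $T$ correspond to definable connected groupoids in $T$. Haykazyan and Moosa~\cite{HM} observed that covers by a single sort require the groupoid to be {\em finitely faithful}, and made the correspondence into an equivalence of categories. They extended it to $1$-analysable covers $S\to A$ in a finitely generated language whose fibres are {\em independent}, a condition that fails in the example above. Their paper ends by asking what definable object captures a general $1$-analysable cover. They expect that stable embeddedness of the fibres should be assumed, and they record Hrushovski's suggestion that the answer is a definable simplicial groupoid.

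The closest earlier work on this question is by Wang~\cite{W}, who carried out the suggestion by attaching a groupoid to each finite set of fibres. His equivalence of categories concerns $1$-analysable covers in which finite unions of fibres are stably embedded, and its definable form needs finiteness conditions on the structure induced on those unions.\footnote{This account of the hypotheses of~\cite{W} is from memory, as the text was not available to me. No result of that paper is used here.} In stable theories, Jimenez~\cite{J} attached type-definable Delta groupoids to relatively internal types, but these live in the cover rather than in the base. Kamensky's higher internal covers~\cite{K2} generalise the correspondence in a different direction.

We go further in three ways. First, we remove the hypotheses and allow any number of steps. Theorem~\ref{equivalence} says that, for every $T$, $A$ and $n$, the category of all $n$-analysable covers over $A$, with the morphisms of~\cite{HM}, is equivalent to the category of finitely faithful connected simplicial groupoids of height $n$ over $A$. Neither the fibres nor the intermediate levels need be stably embedded. This is new already for $n=1$: in Example~\ref{notse} no nonempty finite union of fibres is stably embedded. Finite faithfulness can also be dropped, if covers are allowed an auxiliary sort of charts. The simplicial groupoids are pro-definable, and can be taken to satisfy two Kan conditions on their finite objects.

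Secondly, we show that for a finitely generated language the simplicial groupoid can be taken {\em definable} in every degree (Corollary~\ref{definablecor}). With $n=1$ this answers the question of~\cite{HM} for all the covers about which it was asked.

Thirdly, we show that these results are sharp. Over $\operatorname{ACF}_0$ there are continuum many $1$-analysable covers in a finite language, so no single definable object can classify them. None of those we construct comes from a simplicial groupoid that is both definable and Kan (Theorem~\ref{sharp}). Morphisms can be described degree by degree when $n=1$ and $T$ is stable, but not in general (Proposition~\ref{degreewise} and Example~\ref{notdegreewise}).

The method is to work with trivialisations of the fibres rather than with their points. Finitely many trivialisations have a type over the base, which is coded in the base whether or not the fibres are stably embedded. The Kan conditions then show that these codes determine the cover.

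\bigskip
\section{Preliminaries on covers}

\noindent
Let $T$ be a complete $L$-theory with uniform elimination of imaginaries. We treat finite disjoint unions of definable sets, and their sets of $m$-element subsets, as definable sets. As usual, we fix a saturated model $\U$ of inaccessible cardinality $\kappa$. {\em Small} means of size less than $\kappa$, all languages are small, and saturated structures have size $\kappa$.

A {\em cover} of $\U$ is a saturated expansion $\U'$, possibly with new sorts, in which every $0$-definable relation on the sorts of $\U$ is $0$-definable in $\U$, and likewise for relations definable with parameters. We speak in the same way of covers of $\U'$. The following is from the Appendix of~\cite{CH}; see also~\cite[\S2]{HM}. It does not need elimination of imaginaries.

\begin{fact}\label{se}
For a saturated expansion $\U'$ of $\U$ the following are equivalent.
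\begin{itemize}
\item[(i)] $\U'$ is a cover.
\item[(ii)] Every automorphism of $\U$ extends to $\U'$.
\item[(iii)] $\U'$ induces no new $0$-definable relations on $\U$, and the type over $\U$ of every finite (equivalently, small) tuple is implied by its restriction to a small set.
\end{itemize}
In a cover, small tuples with the same type over $\U$ are conjugate under $\Aut(\U'/\U)$.
\end{fact}

\begin{fact}\label{union}
\begin{itemize}
\item[(a)] The union $\U_1\cup\U_2$ of two covers, taken disjointly over $\U$, is a cover of both, and its theory is the union of their theories \cite[\S2]{HM}.
\item[(b)] Suppose $\U''$ expands $\U$ and is a reduct of a cover $\U'$, with the same sorts. If $\Aut(\U''/\U)=\Aut(\U'/\U)$, then $\U''$ and $\U'$ have the same $0$-definable relations \cite[Lemma~1.3]{Hr}, \cite[\S10.5]{Ho}.
\end{itemize}
\end{fact}

The language of a cover is {\em finitely} (respectively {\em countably}) {\em generated} if all its $0$-definable relations are $0$-definable from $L$ and finitely (respectively countably) many of them.

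Let $(D_e)$ be a $0$-definable family, in a cover, of subsets of a sort of $\U$. By compactness and elimination of imaginaries there is a $0$-definable function $e\mapsto\code{D_e}\in\U$ such that $D_e$ is uniformly $L$-definable from $\code{D_e}$, and equal sets have equal codes.

A {\em pro-definable} set is a set of small tuples defined by a partial type over $\emptyset$, and a map is pro-definable if its graph is. By compactness, each coordinate of such a map is a $0$-definable function of finitely many coordinates. By saturation, its image is pro-definable. A pro-definable set of a cover that lives in $\U$ is pro-definable in $\U$.

We shall produce covers by the following standard argument.

\begin{lemma}\label{categorical}
Suppose $T'\supseteq T$ has a model with $L$-reduct $\U$, and that any two such models are isomorphic over $\U$. Then these models are covers of $\U$.
\end{lemma}

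\begin{proof}
The $L$-reduct of a saturated model of $T'$ is isomorphic to $\U$. So one, and hence every, model $\U'$ with reduct $\U$ is saturated. Transporting the structure of $\U'$ along $\alpha\in\Aut(\U)$ gives another such model. Composing with an isomorphism over $\U$ back to $\U'$ extends $\alpha$ to $\U'$. Now apply Fact~\ref{se}.
\end{proof}

\bigskip
\section{Analysable covers and simplicial groupoids}

\noindent
Fix a $0$-definable set $A$ in $\U$ and an integer $n\geq1$.

\medskip
\subsection{Charts}
A {\em tree} is a set $S$, partitioned into levels $S^{(1)},\dots,S^{(n)}$, with surjections $\pi:S^{(k+1)}\to S^{(k)}$ for $0\leq k<n$, where $S^{(0)}=A$. The points of level less than $n$, including those of $A$, are its {\em nodes}. The fibre over a node $s$ is $S_s=\pi^{-1}(s)$. A {\em map of trees} preserves levels, is the identity on $A$, and commutes with $\pi$.

\begin{definition}
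An {\em $n$-analysable cover over $A$} is a cover $(\U,S,\dots)$ by one new sort, which is $0$-definably a tree, and in which every fibre is in definable bijection, over parameters, with a definable set of $\U$.
\end{definition}

For $n=1$ this is the notion of~\cite{HM}, except that we do not ask for the language to be finitely generated.

As in~\cite{HM}, our definable groupoids are concrete. Thus a $0$-definable groupoid $\G$ is a $0$-definable family $(O_i)_{i\in I}$ of disjoint nonempty sets, with a $0$-definable family of bijections between them that contains the identities and is closed under composition and inverses. It need not be connected. A {\em $\G$-tree} is a tree $S$ with, for each node $s$, a set $B_s$ of bijections onto $S_s$ of the form
$$B_s=\{b\circ f: f\text{ a morphism of $\G$ with codomain }O_i\}$$
for some bijection $b:O_i\to S_s$. The elements of $B=\bigcup_sB_s$ are called {\em charts}.

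\begin{definition}
A {\em charted cover} is a cover $(\U,S,B,\dots)$ by two new sorts which $0$-definably form a $\G$-tree, for some $0$-definable groupoid $\G$ in $\U$.
\end{definition}

The sort $B$ plays the role of the sort of new morphisms in~\cite[Lemma~3.1]{Hr}. The next lemma adapts the construction of liaison groupoids in~\cite{Hr}; compare also~\cite{K1}. The groupoid it produces is only an ambient one, and may have too many morphisms.

\begin{lemma}\label{charts}
Every $n$-analysable cover becomes a charted cover when a suitable imaginary sort is adjoined.
\end{lemma}

\begin{proof}
By compactness there are a sort $W$ of $\U$ and a $0$-definable family of nonempty sets $E_s$ of injections $S_s\to W$, indexed by the nodes. For $e\in E_s$, the set $E_se^{-1}$ is a definable family of maps $e(S_s)\to W$. Let $\iota(e)\in\U$ be its code, and let $I$ be the image of $\iota$. For $i=\iota(e)$ put $O_i=\{i\}\times e(S_s)$, which depends only on $i$, and define $b_e:O_i\to S_s$ by $b_e(i,w)=e^{-1}(w)$. Let $B_s=\{b_e:e\in E_s\}$. The morphisms of $\G$ are the maps $b^{-1}b'$ with $b,b'$ in the same $B_s$. These data are $0$-definable, and $\G$ lives in $\U$.

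Suppose $e\in E_s$ and $d\in E_t$ satisfy $\iota(e)=\iota(d)$, and let $\rho=d^{-1}e=b_db_e^{-1}$. Then $E_t=E_s\rho^{-1}$. For $e'\in E_s$ we have $E_t(e'\rho^{-1})^{-1}=E_se'^{-1}$, so that $\iota(e'\rho^{-1})=\iota(e')$ and $b_{e'\rho^{-1}}=\rho b_{e'}$. Thus $\rho B_s=B_t$, that is, $b_e^{-1}B_s=b_d^{-1}B_t$.

Hence, for {\em any} node $s$ and any $b\in B_s$ with domain $O_i$, the set of morphisms with codomain $O_i$ is exactly $b^{-1}B_s$. It follows that $\G$ is closed under composition and that $S$ is a $\G$-tree.
\end{proof}

Conversely, if a charted cover satisfies $B\subseteq\dcl(\U,S)$, then by compactness $B$ is an imaginary sort of the structure induced on $(\U,S)$, and that structure is an $n$-analysable cover. We therefore regard $n$-analysable covers as the charted covers with $B\subseteq\dcl(\U,S)$. Passing between the two does not affect finite or countable generation of the language.

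\medskip
\subsection{Simplicial groupoids}
Once charts are chosen, each node has an address in $\U$. We axiomatise the resulting sets of addresses.

A {\em shape} is a set $\sigma$ of sequences $(a,o_1,\dots,o_k)$, with $a\in A$ and $0\leq k<n$, closed under nonempty initial segments, together with a labelling $i:\sigma\to I$ such that $u\cat o\in\sigma$ implies $o\in O_{i(u)}$. We call the elements of $\sigma$ its nodes, identify $(a)$ with $a$, and put
$$O_\sigma=\{u\cat o:u\in\sigma,\ o\in O_{i(u)}\}.$$
The charts at $u\in\sigma$ are the maps $o\mapsto u\cat f(o)$, for $f$ a morphism of $\G$ into $O_{i(u)}$. An {\em open node} of $\sigma$ is an element of $(A\cup O_\sigma)\setminus\sigma$ with at most $n$ entries. A shape $\tau$ is {\em full} if it has no open node, and then $O_\tau$ is a $\G$-tree. When $n=1$, a shape is just a subset of $A$ with a map to $I$.

A {\em frame} of shape $\sigma$ in a $\G$-tree $S$ is a map $b:O_\sigma\to S$, extended by the identity on $A$, such that $o\mapsto b(u\cat o)$ is a chart at $b(u)$ for every $u\in\sigma$. An {\em embedding} of shapes $f:\sigma\to\tau$ is a map $O_\sigma\to O_\tau$ with $f(\sigma)\subseteq\tau$ that satisfies the same condition. By induction on the level, frames are injective, and frames of full shape are bijective. We call the latter {\em atlases}.

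To give a frame is the same as to choose one chart at each node of a set of nodes closed under $\pi$. So atlases exist, and the frames with $m$ nodes form a $0$-definable set $F_m$ in the $\G$-tree. The shapes with $m$ nodes, and the embeddings between shapes of given finite sizes, form $0$-definable sets in $\U$.

\begin{definition}
A {\em simplicial groupoid} of height $n$ over $A$ consists of a $0$-definable groupoid $\G$ and a contravariant functor $X$ from finite shapes and embeddings to sets, such that
\begin{itemize}
\item $X(\emptyset)$ is a point;
\item for each $m$, the set $X_m=\bigsqcup_{|\sigma|=m}X(\sigma)$ and its map to the set of shapes are pro-definable;
\item for each pair of degrees, the action $(f,x)\mapsto f^*x$ is pro-definable.
\end{itemize}
It is {\em definable} if every $X_m$ is a $0$-definable set.
\end{definition}

The elements $x\in X(\sigma)$ are the {\em objects}, and we write $O_x=O_\sigma$. A {\em morphism} $x\to y$ is an embedding $f$ with $f^*y=x$. Thus each $X_m$ is the set of objects of a concrete groupoid, and restriction to subshapes provides the face maps. When $n=1$ we get a groupoid $\mathcal X(c)$ for each finite $c\subseteq A$, whose objects are those with node set $c$. Then $k\mapsto\bigsqcup_{\bar a\in A^{k+1}}\mathcal X(\{a_0,\dots,a_k\})$ is a simplicial groupoid in the usual sense. For larger $n$, finite sets are replaced by finite trees.

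For an infinite shape $\sigma$, let $X(\sigma)$ be the inverse limit of $X$ over its finite subshapes. Objects of full shape are called {\em global}. All morphisms between global objects are invertible.

\begin{definition}
$X$ is {\em connected} if it has a global object and any two global objects are isomorphic. It is {\em Kan} if, for every finite shape $\sigma$, every $x\in X(\sigma)$ and every open node $u$ of $\sigma$:
\begin{itemize}
\item[(K1)] $x$ extends to an object of shape $\sigma\cup\{u\}$, for some label at $u$;
\item[(K2)] any two such extensions, possibly with different labels at $u$, are isomorphic by a morphism that is the identity on $O_\sigma$.
\end{itemize}
A connected $X$ is {\em finitely faithful} if, for each node $u$ of a global object $\xi$, there is a finite $D\subseteq O_\xi$ whose pointwise stabiliser in $\Aut(\xi)$ fixes the fibre over $u$ pointwise.
\end{definition}

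\begin{example}\label{free}
Let $n=1$ and let $\G\to A$ be a $0$-definable family of connected groupoids. Let $X(\sigma)$ be a point if each $a\in\sigma$ is labelled by an object of $\G_a$, and empty otherwise. Then $X$ is definable and Kan. The automorphism group of a global object is the full product of the automorphism groups of its fibres. This is the case of independent fibres treated in~\cite[\S5]{HM}, and finite faithfulness has here the meaning it has there.
\end{example}

\begin{theorem}\label{kan}
Let $X$ be Kan.
\begin{itemize}
\item[(a)] Every object of small shape extends to a global object.
\item[(b)] If $\xi,\eta$ are global objects and $\sigma$ is a small subshape of the shape of $\xi$, then every morphism $\xi|_\sigma\to\eta$ extends to an isomorphism $\xi\to\eta$.
\end{itemize}
In particular, $X$ is connected.
\end{theorem}

\begin{proof}
Let $u$ be an open node of a small shape $\sigma$. Below, $\sigma_0$ ranges over the finite subshapes of $\sigma$ in which $u$ is open. They form a directed family with union $\sigma$.

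(a) To extend $x\in X(\sigma)$ to $\sigma\cup\{u\}$, we need a label for $u$ and compatible objects $y_{\sigma_0}\in X(\sigma_0\cup\{u\})$ extending the $x|_{\sigma_0}$. These requirements form a partial type in a small tuple of variables over a small set. Any finitely many of them are met by applying (K1) to one large $\sigma_0$ and restricting. So the type is realised.

Now enumerate, in order type at most $\kappa$, all sequences $(a,o_1,\dots,o_k)$ with $a\in A$, $k<n$ and $o_j\in\bigcup_iO_i$. At each stage, go through the initial segments of the current sequence, adding each one that is an open node. Take unions at limit stages. The shape is small at every stage, and labels never change. An open node of the final shape would therefore have been added at its own stage, so the final shape is full.

(b) Let $f:\xi|_\sigma\to\eta$, and let $u$ be an open node of $\sigma$. As $\xi$ and $\eta$ are global, $u$ is a node of $\xi$ and $f(u)$ is a node of $\eta$. Given $\sigma_0$, extend $f|_{\sigma_0}$ to an embedding $f'$ by any chart at $f(u)$. Then $f'^*\eta$ and $\xi|_{\sigma_0\cup\{u\}}$ are two extensions of $\xi|_{\sigma_0}$. By (K2), some chart at $f(u)$ extends $f|_{\sigma_0}$ to a morphism $\xi|_{\sigma_0\cup\{u\}}\to\eta$.

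The charts that do so are parametrised by a set of morphisms of $\G$ which is type-definable over a small set, and which decreases as $\sigma_0$ grows. By saturation one chart works for all $\sigma_0$. So $f$ extends to $\sigma\cup\{u\}$. Treating all the nodes of $\xi$ in turn, each after its initial segments, we obtain a morphism $\xi\to\eta$.

Connectedness is the case $\sigma=\emptyset$ of (a) and (b).
\end{proof}

For $n=1$ it follows that $X$ is Kan exactly when every $\mathcal X(c)$ is connected and the restriction functors are full and surjective on objects.

\medskip
\subsection{The cover of a simplicial groupoid}
An {\em $X$-structure} is a $\G$-tree together with an assignment of an object $x(b)\in X(\sigma)$ to each finite frame $b$ of shape $\sigma$, such that $x(bf)=f^*x(b)$ for all embeddings $f$. The assignment extends to infinite frames by taking limits.

We view an $X$-structure as an expansion of $\U$ by the sorts $S$ and $B$. It has symbols for the tree, for the evaluation of charts, and for each coordinate of $x$ on each $F_m$. Membership in $X_m$, and each coordinate of the identity $x(bf)=f^*x(b)$, are expressed by first-order sentences. So the $X$-structures are the models with reduct $\U$ of a first-order theory $T_X$.

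A global object $\xi$ of shape $\tau$ gives an $X$-structure $C(\xi)$, with tree $O_\tau$ and $x(b)=b^*\xi$. Every $X$-structure is isomorphic over $\U$ to one of these, namely to $C(x(b))$ for any atlas $b$. The isomorphisms $C(\xi)\to C(\eta)$ over $\U$ are exactly the morphisms $\xi\to\eta$.

\begin{theorem}\label{cover}
Let $X$ be connected and let $\xi$ be a global object. Then $C(X):=C(\xi)$ is a charted cover, independent of $\xi$ up to isomorphism over $\U$, and $\Aut(C(X)/\U)=\Aut(\xi)$. It satisfies $B\subseteq\dcl(\U,S)$ if and only if $X$ is finitely faithful.
\end{theorem}

\begin{proof}
The first assertion follows from the preceding paragraph and Lemma~\ref{categorical}, applied to $T_X$. Let $b$ be a chart at $u$ and let $D\subseteq S$ be finite. By Fact~\ref{se} and saturation, $b\in\dcl(\U,D)$ if and only if $b$ is fixed by the pointwise stabiliser of $D$ in $\Aut(\xi)$. An automorphism fixes $b$ if and only if it fixes the fibre over $u$ pointwise. This gives the second assertion.
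\end{proof}

If $X$ is Kan, Theorem~\ref{kan} gives the following, which we use freely. Every small object is $x(b)$ for some frame $b$ in $C(X)$. Two small frames have the same object if and only if they are conjugate under $\Aut(C(X)/\U)$.

\medskip
\subsection{The liaison simplicial groupoid}
For internal covers, the objects of the liaison groupoid can be taken to be types over $\U$; see~\cite[\S2]{K2}. We do the same with frames, keeping track of how many codes are needed.

\begin{theorem}\label{liaison}
Let $\U'$ be a charted cover. There are a Kan simplicial groupoid $X$, and an $X$-structure on the $\G$-tree of $\U'$, which has the same $0$-definable relations as $\U'$. If the language is countably generated, then $X$ can be taken to have countably many coordinates.
\end{theorem}

\begin{proof}
Call a $0$-definable function $c:F_m\to\U$ an {\em invariant} of degree $m$. The shape of a frame is one. To obtain others, note that a frame $b$ names each point of its image, and each chart at one of its nodes, by an element of $\U$. For a $0$-definable relation $R$ of $\U'$, let $b^*R$ be the relation on $\U$ that $R$ induces on these names. Then $b\mapsto\code{b^*R}$ is an invariant in each degree. Every $l$-tuple is named by a frame with at most $nl$ nodes. So $R$ is $0$-definable from the $\G$-tree and these invariants.

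Let $J$ be a small set of invariants that contains the shape, and the $\code{b^*R}$ for $R$ in a generating set of relations, in every degree. We require $J$ to be closed under forming finite tuples of invariants of equal degree, and under two further operations:
\begin{itemize}
\item[(1)] from $c$ of degree $l\leq m$, form the invariant $c^{m}(b)=\code{\{(f,c(bf))\}}$ of degree $m$, where $f$ ranges over the embeddings of shapes with $l$ nodes into the shape of $b$;
\item[(2)] from $c$ of degree $m+1$, form the invariant $b\mapsto\code{\{c(b'):b'\in F_{m+1}\text{ extends }b\}}$ of degree $m$.
\end{itemize}
We may take $J$ to consist of all invariants. If the language is countably generated, we may take it countable.

For $b\in F_m$ let $x(b)$ be the tuple of values at $b$ of the invariants of degree $m$ in $J$, and let $X_m=x(F_m)$. This is pro-definable in $\U$. By (1), the rule $f^*x(b)=x(bf)$ is well defined and pro-definable. So $X$ is a simplicial groupoid and $x$ is an $X$-structure. It has the same $0$-definable relations as $\U'$ by the first paragraph.

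Condition (K1) holds because a frame $b$ can be extended by any chart at $b(u)$. For (K2), let $b'$ and $d'$ extend $b$ and $d$ at the open node $u$, and suppose $x(b)=x(d)$. By (2), each finite part of $x(b')$ is attained by an extension of $d$. By saturation, some extension $d''$ of $d$ has $x(d'')=x(b')$. In particular $d''$ has the shape of $b'$, so it differs from $d'$ only in the chart at $d(u)$. Thus $d''=d'f$ for an isomorphism of shapes $f$ that is the identity on the fibres of the shape of $d$. Then $f^*x(d')=x(b')$, as required.
\end{proof}

We write $G(\U')$ for the simplicial groupoid obtained by using all invariants, and call it the {\em liaison simplicial groupoid} of $\U'$.

\bigskip
\section{Functoriality}

\medskip
\subsection{Morphisms of covers}
We use the notion of~\cite[\S4.1]{HM}. Let $\U_j=(\U,S^j,B^j,\dots)$, for $j=1,2$, be charted covers, and write $\Gamma_j=\Aut(\U_j/\U)$. A {\em morphism} is given by a map of trees $g:S^1\to S^2$ such that $(\U_1\cup\U_2,g)$ is a cover of both $\U_1$ and $\U_2$. Two maps are identified if these structures have the same theory.

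By Fact~\ref{se}, a morphism satisfies $g\Gamma_1=\Gamma_2g$, and the maps identified with $g$ are those in $\Gamma_2g$. Morphisms are composed as maps. As is shown in~\cite{HM}, this is well defined by Fact~\ref{union}(a), applied over the middle cover; the extra sort makes no difference to the argument. We obtain a category $\mathbf{Cov}_n(A)$.

Adjoining imaginary sorts does not change the morphisms, so the $n$-analysable covers form a full subcategory. If two charted covers have the same sorts and the same $0$-definable relations, the identity map is an isomorphism between them.

\medskip
\subsection{Morphisms of simplicial groupoids}
Let $X_1,X_2$ be connected simplicial groupoids, with ambient groupoids $\G_1,\G_2$. A {\em correspondence} between them consists of:
\begin{itemize}
\item a simplicial groupoid $Z$ over $A\sqcup A$, with ambient groupoid $\G_1\sqcup\G_2$, all of whose objects have as shape a pair $(\sigma_1,\sigma_2)$ of a $\G_1$-shape over the first copy of $A$ and a $\G_2$-shape over the second;
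\item pro-definable natural maps $p_j:Z(\sigma_1,\sigma_2)\to X_j(\sigma_j)$;
\item relations $h_z\subseteq O_{\sigma_1}\times O_{\sigma_2}$, uniformly definable from $z$ in each degree, such that $h_{f^*z}$ is the preimage of $h_z$ under $f$.
\end{itemize}
For a global object $\zeta$ of $Z$, let $h_\zeta$ be the union of the relations attached to its finite restrictions. We say that $Z$ {\em presents} the set of all triples $(p_1\zeta,p_2\zeta,h_\zeta)$.

\begin{definition}
A {\em morphism} $X_1\to X_2$ is a nonempty set $H$ of triples $(\xi_1,\xi_2,h)$, with $h:O_{\xi_1}\to O_{\xi_2}$ a map of trees, which is presented by some correspondence and satisfies
\begin{itemize}
\item[(A)] $h'\circ\Hom(\xi_1,\eta_1)=\Hom(\xi_2,\eta_2)\circ h$ whenever $(\xi_1,\xi_2,h),(\eta_1,\eta_2,h')\in H$.
\end{itemize}
\end{definition}

Condition (A) is that of~\cite{HM}. Their condition (B), closure under composition with morphisms of $X_1$ and $X_2$, follows from the naturality of the correspondence. By (A) and connectedness, $H$ is a single orbit under such compositions. It is also invariant under $\Aut(\U)$. We compose morphisms by
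$$H'\circ H=\{(\xi_1,\xi_3,h'h):(\xi_1,\xi_2,h)\in H,\ (\xi_2,\xi_3,h')\in H'\text{ for some }\xi_2\}.$$
That this is again a morphism is proved below.

\medskip
\subsection{The equivalence}

\begin{lemma}\label{tocover}
If $H$ is a morphism and $(\xi_1,\xi_2,h)\in H$, then $h$ is a morphism of covers $C(\xi_1)\to C(\xi_2)$.
\end{lemma}

\begin{proof}
Let $Z$ present $H$, and let $\mathbb V=(C(\xi_1)\cup C(\xi_2),h)$. The theory $T_Z$ is consistent, so it has a saturated model with reduct $\U$. We may take this model to be $C(\zeta)$ for a global object $\zeta$. The structure $(C(p_1\zeta)\cup C(p_2\zeta),h_\zeta)$ is $0$-definable in $C(\zeta)$, and so is saturated. As $H$ is a single orbit, it is isomorphic to $\mathbb V$. Thus $\mathbb V$ is saturated.

Let $\alpha_1$ be an automorphism of $C(\xi_1)$ and let $\alpha$ be its restriction to $\U$. Applying $\alpha$ to addresses gives isomorphisms $\alpha:C(\xi_j)\to C(\alpha\xi_j)$, and $(\alpha\xi_1,\alpha\xi_2,\alpha h\alpha^{-1})\in H$. We have $\alpha_1=f_1\alpha$ for a morphism $f_1:\alpha\xi_1\to\xi_1$. By (A) there is $f_2:\alpha\xi_2\to\xi_2$ with $hf_1=f_2\alpha h\alpha^{-1}$. Then $\alpha_1\cup f_2\alpha$ is an automorphism of $\mathbb V$. The other inclusion in (A) shows in the same way that automorphisms of $C(\xi_2)$ extend. Now apply Fact~\ref{se}.
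\end{proof}

\begin{lemma}\label{togroupoid}
If $g:C(X_1)\to C(X_2)$ is a morphism of covers, then
$$H_g=\{(x_1(b_1),\,x_2(b_2),\,b_2^{-1}gb_1): b_j\text{ an atlas of }C(X_j)\}$$
is a morphism $X_1\to X_2$, presented by a Kan correspondence.
\end{lemma}

\begin{proof}
For atlases $b_j,d_j$ we have $\Hom(x_j(b_j),x_j(d_j))=d_j^{-1}\Gamma_jb_j$. So (A) follows from $g\Gamma_1=\Gamma_2g$.

The structure $\mathbb V=(C(X_1)\cup C(X_2),g)$ is a charted cover over $A\sqcup A$, whose frames are pairs of frames. Let $Z=G(\mathbb V)$, with assignment $z$. Put $p_j(z(b_1,b_2))=x_j(b_j)$, and let $h_{z(b_1,b_2)}$ be the preimage of the graph of $g$ under $(b_1,b_2)$. These are given by invariants of $\mathbb V$, so they define a correspondence. As $Z$ is Kan it is connected, and so its global objects are exactly the $z(b_1,b_2)$ with $b_1,b_2$ atlases. Hence $Z$ presents $H_g$.
\end{proof}

\begin{theorem}\label{equivalence}
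The connected simplicial groupoids of height $n$ over $A$ form a category, and $C$ is an equivalence between it and $\mathbf{Cov}_n(A)$, with quasi-inverse $G$. Under this equivalence the finitely faithful simplicial groupoids correspond to the $n$-analysable covers over $A$. Both statements remain true if only Kan simplicial groupoids are allowed.
\end{theorem}

\begin{proof}
Write $C(X_j)=C(\xi_j)$. The atlases of $C(\xi_j)$ are the morphisms from global objects to $\xi_j$. So $H_g$ is the orbit of $(\xi_1,\xi_2,g)$.

Every morphism $H$ is an orbit, and by connectedness it contains a triple $(\xi_1,\xi_2,h)$. By Lemma~\ref{tocover}, $h$ is a morphism of covers, and $H=H_h$. Moreover, $H_g=H_{g'}$ if and only if $g'\in\Gamma_2g\Gamma_1=\Gamma_2g$. With Lemma~\ref{togroupoid}, this shows that $g\mapsto H_g$ is a bijection from morphisms $C(X_1)\to C(X_2)$ to morphisms $X_1\to X_2$.

Let $g':C(X_2)\to C(X_3)$ be another morphism. The maps in $H_{g'}\circ H_g$ are the $b_3^{-1}g'd_2b_2^{-1}gb_1$ with $x_2(d_2)=x_2(b_2)$, that is, with $d_2b_2^{-1}\in\Gamma_2$. Since $g'\Gamma_2=\Gamma_3g'$, we get $H_{g'}\circ H_g=H_{g'g}$. So morphisms are closed under composition, the $H_{\id}$ are identities, and $C$ is a fully faithful functor.

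By Theorem~\ref{liaison}, every charted cover $\U'$ is isomorphic to $C(G(\U'))$, and $G(\U')$ is Kan. So $C$ is an equivalence, also on the Kan subcategory. These isomorphisms make $G$ into a quasi-inverse functor. The statement on finite faithfulness follows from Theorem~\ref{cover} and Lemma~\ref{charts}.
\end{proof}

For the simplicial groupoids of Example~\ref{free} with $A$ a point, our morphisms are the $0$-definable morphisms of~\cite{HM}. So the theorem contains their equivalence for internal covers, and extends it to all $0$-definable connected groupoids.

\medskip
\subsection{Local descriptions of morphisms}
Condition (A) refers to global objects. Like connectedness, it can be replaced by conditions on small ones.

\begin{proposition}
Let $X_1,X_2$ be Kan. The morphisms $X_1\to X_2$ are exactly the sets presented by Kan correspondences $Z$ for which the $h_\zeta$ are maps of trees and the following hold, together with their mirror images, for all finite $\sigma$:
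\begin{itemize}
\item[(i)] $p_1:Z(\sigma,\emptyset)\to X_1(\sigma)$ is bijective;
\item[(ii)] every $z\in Z(\sigma,\emptyset)$ extends to some $z'\in Z(\sigma,\rho)$, with $\rho$ small, such that for every small $\rho'\supseteq\rho$ the map $p_2$ is injective on the extensions of $z'$ in $Z(\sigma,\rho')$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Z$ be a Kan correspondence. Put $\mathbb W=C(Z)$, and let $\U_j$ be the $X_j$-structure obtained from it by means of $p_j$. We claim that the conditions hold if and only if $\mathbb W$ is a cover of $\U_1$ and $\U_2$.

The map in (i) is always onto. It is injective if and only if frames with the same type over $\U$ in $\U_1$ have the same type over $\U$ in $\mathbb W$. Every tuple of $\U_1$ is named by a frame. So by compactness, (i) says that $\mathbb W$ induces no new $0$-definable relations on $\U_1$.

Assume (i) and its mirror image, and write $z'=z(b_1,b_2)$. Take two extensions of $z'$ with the same image under $p_2$. After conjugating, they have the form $z(b_1',d)$ and $z(b_1'',d)$, where $d$ extends $b_2$ and both $b_1'$ and $b_1''$ realise $\tp(b_1/\U b_2)$. They are equal if and only if $b_1'$ and $b_1''$ have the same type over $\U d$. So (ii) says that for each finite frame $b_1$ there is a small frame $b_2$ such that $\tp(b_1/\U b_2)$ determines $\tp(b_1/\U_2)$. As $\tp(b_1b_2/\U)$ is itself determined over a small set, the claim follows from Fact~\ref{se}(iii).

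If $\mathbb W$ is a cover of both, then so is its reduct $(\U_1\cup\U_2,h_\zeta)$, and $Z$ presents $H_{h_\zeta}$. Conversely, the correspondence constructed in Lemma~\ref{togroupoid} has $\mathbb W$ interdefinable with $\mathbb V$, which is a cover of both.
\end{proof}

In height one there is a more obvious candidate for the notion of morphism. Let $X_1,X_2$ be Kan. A {\em degreewise morphism} assigns to each finite $c\subseteq A$ a nonempty set $H(c)$ of triples $(x_1,x_2,h)$, where $x_j\in\mathcal X_j(c)$ and $h:O_{x_1}\to O_{x_2}$ is a definable map over $c$. We require that each $H(c)$ satisfy (A) and (B), and that the family be closed under restriction. For each $m$, the union of the $H(c)$ with $|c|=m$ must be pro-definable, with $h$ coded in a fixed definable family.

\begin{proposition}\label{degreewise}
Let $n=1$ and let $X_1,X_2$ be Kan. Restricting a morphism to finite subsets of $A$ gives a degreewise morphism. If $T$ is stable, this is a bijection between morphisms and degreewise morphisms. For any $T$, it is a bijection between those of each kind that consist of bijective maps.
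\end{proposition}

\begin{proof}
The restrictions of a morphism satisfy (A) by Theorem~\ref{kan}(b). They satisfy (B) because a change of charts over $c$ extends by the identity to all of $A$. They are pro-definable because the morphism is presented by a Kan correspondence, all of whose finite objects extend to global ones.

For the converse we use the following remark. Let $(Y_c)$ be an inverse system of nonempty sets, indexed by the finite subsets of $A$, with surjective transition maps, all pro-definable over small sets. Then its limit is nonempty. Indeed, as in Theorem~\ref{kan}(a), a compatible family over a small subset of $A$ extends to one more point by saturation.

Given a degreewise morphism, let $H$ be the set of global triples whose restrictions all lie in the $H(c)$. It is presented by the correspondence whose objects over $(c_1,c_2)$ are the triples $(x_1,x_2,h)$ with $x_j\in\mathcal X_j(c_j)$ and $(x_1|_c,x_2|_c,h)\in H(c)$, where $c=c_1\cap c_2$. Each $H(c)$ is a single orbit, and changes of charts extend by the identity. So the restriction maps $H(d)\to H(c)$ are onto, and $H$ is nonempty by the remark.

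To check (A), take $(\xi_1,\xi_2,h),(\eta_1,\eta_2,h')\in H$ and $f_2:\xi_2\to\eta_2$. Let
$$Y_c=\{f\in\Hom(\xi_1|_c,\eta_1|_c):h'f=f_2h\text{ over }c\}.$$
This is a nonempty coset of the type-definable group $K_c=\{\gamma\in\Aut(\xi_1|_c):h\gamma=h\}$. We need an element of $\varprojlim Y_c$. If $h$ is bijective, each $Y_c$ is a point and we are done.

Suppose $T$ is stable. Then type-definable subgroups of a definable group are intersections of definable ones, and by the Baldwin--Saxl condition any intersection of these equals a small subintersection; see~\cite[Chapter~1, \S6]{P}. So there is a small $D\supseteq c$ with
$$\bigcap_{c\subseteq e\subseteq D}K_e|_c=\bigcap_{c\subseteq e\subseteq A}K_e|_c,$$
where $e$ ranges over finite sets. By saturation, $Y_c'=\bigcap_{c\subseteq e\subseteq D}Y_e|_c$ is a nonempty coset of this group. The same holds for any larger small $D$, so $Y'_c=\bigcap_{c\subseteq e\subseteq A}Y_e|_c$. For $c\subseteq d$ and $f\in Y'_c$, the nonempty sets $\{f'\in Y_e|_d:f'|_c=f\}$ decrease with $e$. By saturation again, $Y'_d\to Y'_c$ is onto. The remark now gives the required element. The other inclusion in (A) is proved in the same way, using the groups $\{\gamma\in\Aut(\xi_2|_c):\gamma h=h\}$.

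Finally, morphisms and the sets $H(c)$ are single orbits, so the two constructions are mutually inverse.
\end{proof}

\begin{example}\label{notdegreewise}
Stability cannot be dropped. Let $\U$ consist of two infinite $\mathbb F_2$-vector spaces $V$ and $A$ with a nondegenerate pairing. Let $S^1=P\times A$, where $P$ is a principal homogeneous space for $V$. Let $S^2$ be an extension of vector spaces $0\to\mathbb F_2\to S^2\to A\to0$. By Lemma~\ref{categorical} these are $1$-analysable covers, with $\Gamma_1=V$ and $\Gamma_2=\Hom(A,\mathbb F_2)$.

For finite $c\subseteq A$, consider the maps $k:P\times c\to S^2$ over $c$ such that
$$k(p+v,a)=k(p,a)+\langle v,a\rangle$$
and $k(p,-)$ extends to a linear section on the span of $c$. For each size of $c$ this family is $0$-definable in $\U_1\cup\U_2$. Every linear form on the span of $c$ is represented in $V$, so these maps form one orbit under $\Gamma_1$ and also one orbit under $\Gamma_2$. Read in frames, they give a degreewise morphism $G(\U_1)\to G(\U_2)$.

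Suppose it came from a morphism $g$. The image of $g$ would contain $S^2_a$ for all $a\neq0$, so $\Gamma_2$ would act faithfully on it. Then $g\Gamma_1=\Gamma_2g$ would give $2^\kappa=|\Gamma_2|\leq|\Gamma_1|=\kappa$, a contradiction.
\end{example}

\bigskip
\section{Definability}

\noindent
The liaison simplicial groupoid is only pro-definable. We now replace it by a definable one, by postponing its coordinates to higher and higher degrees.

\begin{theorem}\label{definable}
Let $\U'$ be a charted cover. Suppose that its language is finitely generated, or that its language is countably generated and it has infinitely many nodes. Then there are a definable connected simplicial groupoid $Y$, and a $Y$-structure on the $\G$-tree of $\U'$, which has the same $0$-definable relations as $\U'$.
\end{theorem}

\begin{proof}
Suppose first that there are infinitely many nodes. Let $X$ and $x$ be constructed as in Theorem~\ref{liaison} from a countable set $J=\{c_1,c_2,\dots\}$. For $b\in F_m$, let $y(b)$ consist of the shape of $b$ and the values $c_k^m(b)$, for those $k\leq m$ such that $c_k$ has degree at most $m$. Here $c_k^m$ is given by operation~(1) of that proof. So $y(b)$ is a finite subtuple of $x(b)$, and it records $c_k(bf)$ for all $k\leq m$ and all $f$.

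An embedding does not decrease the number of nodes, so $y(bf)$ is a definable function of $f$ and $y(b)$. Hence the sets $Y_m=y(F_m)$ form a definable simplicial groupoid, and $y$ is a $Y$-structure. Every finite frame extends to arbitrarily large ones, so each $c_k$ is definable from $y$. Thus $y$ has the same $0$-definable relations as $\U'$.

To see that $Y$ is connected, let $(S',y')$ be any $Y$-structure. Its finite frames have shapes that occur in $\U'$, and none of those shapes is full. So $S'$ has infinitely many nodes. Given a finite frame $b$ in $S'$ and an invariant $c_k$ of the same degree, choose a finite frame $b^+$ extending $b$ with at least $k$ nodes. Read off a value for $c_k(b)$ from $y'(b^+)$. Any two choices of $b^+$ have a common extension, so by naturality the value is well defined. Let $x'(b)$ be the tuple of these values.

For any $b^+$ we have $y'(b^+)=y(d)$ for some frame $d$ in $\U'$. The values read off from it for the frames $b^+f$ are the true values $c_k(df)$. Taking $b^+$ large, we see that every finite part of the conditions $x'(b)\in X_m$ and $x'(bf)=f^*x'(b)$ holds. For the same reason, $y'$ is obtained from $x'$ just as $y$ is from $x$. So $x'$ is an $X$-structure. As $X$ is connected, $(S',x')$ is isomorphic to $(S,x)$ over $\U$, and hence $(S',y')$ is isomorphic to $(S,y)$.

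Suppose now that there are finitely many nodes and that $R_1,\dots,R_l$ generate the language. Let $y(b)$ consist of the shape of $b$ and $\code{b^*R_1},\dots,\code{b^*R_l}$. Again the sets $Y_m=y(F_m)$ form a definable simplicial groupoid, and $y$ has the same $0$-definable relations as $\U'$. Since $Y_m$ is empty for large $m$, every global object is finite, and so is $y(b)$ for an atlas $b$. Any two atlases differ by an isomorphism of shapes, so $Y$ is connected.
\end{proof}

Say that a definable connected $Y$ is of {\em finite type} if there is an $m$ with the following property. Whenever $\xi$ is a global object of shape $\tau$, and $f:\tau\to\tau$ is an embedding such that $f^*\xi$ and $\xi$ agree on all subshapes with at most $m$ nodes, we have $f^*\xi=\xi$.

\begin{corollary}\label{definablecor}
The functor $C$ is an equivalence between the definable, finitely faithful, connected simplicial groupoids of finite type and the $n$-analysable covers over $A$ in a finitely generated language. If $A$ is infinite, the same holds with ``of finite type'' omitted and ``finitely generated'' replaced by ``countably generated''.
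\end{corollary}

\begin{proof}
If $Y$ is definable, then $C(Y)$ has finitely many new symbols in each degree, so its language is countably generated. The language is finitely generated if and only if the $\G$-tree and the symbols of degree at most some $m$ generate it. By Fact~\ref{union}(b), this happens exactly when $Y$ is of finite type. Now combine Theorems~\ref{equivalence} and~\ref{definable}.
\end{proof}

In particular, the corollary applies to the towers of logarithmic derivatives from the introduction, with the structure induced by $\operatorname{DCF}_0$. We next show that it cannot be improved by adding the Kan condition or by bounding the degree.

\begin{theorem}\label{sharp}
Let $T=\operatorname{ACF}_0$ and let $A$ be the affine line. There are $2^{\aleph_0}$ pairwise non-isomorphic $1$-analysable covers over $A$, in a finite language and with fibres of size two. None of them is isomorphic to $C(X)$ for a Kan simplicial groupoid $X$ with $X_2$ definable.
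\end{theorem}

\begin{proof}
Given a set $E$ of positive integers, let $T_E$ extend $T$ by a sort $S$, a two-to-one surjection $\pi:S\to A$, and a map $\varphi:S\to S$, subject to the following axioms.
\begin{itemize}
\item $\varphi$ maps $S_a$ bijectively onto $S_{a^2}$.
\item If $a$ has exact period $k$ under squaring, then $\varphi^k$ is nontrivial on $S_a$ if and only if $k\in E$.
\end{itemize}
A model with reduct $\U$ is a double covering of the graph on $A$ with edges $a\to a^2$. Each component of this graph has at most one cycle, and the axioms prescribe the monodromy around it. So there is exactly one such model $\U_E$ up to isomorphism over $\U$, and it is a cover by Lemma~\ref{categorical}. The group $\Aut(\U_E/\U)$ consists of the functions $A\to\{\pm1\}$ that are constant on components.

Every period $k$ occurs, for instance at a primitive $(2^k-1)$th root of unity. An isomorphism $g:\U_E\to\U_{E'}$ in $\mathbf{Cov}_1(A)$ is a bijection. It pulls back the map $\varphi$ of $\U_{E'}$ to a $0$-definable function of $\U_E$, from which $E'$ can be recovered. There are only countably many such functions. So each $\U_E$ is isomorphic to countably many others, and there are $2^{\aleph_0}$ isomorphism classes.

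Suppose $X$ is Kan and $C(X)\cong\U_E$. By Theorem~\ref{kan}, the automorphism group of an object over $\{a,a'\}$ is the group induced by $\Aut(\U_E/\U)$ on $S_a\cup S_{a'}$. It has order $2$ if $a$ and $a'$ lie in the same component, and order $4$ otherwise. If $X_2$ were definable, the components would be definable. But the component of $2$ is countably infinite, which contradicts saturation.
\end{proof}

There are only countably many $0$-definable sets in $\operatorname{ACF}_0$. So, in contrast with the internal case, no assignment of finitely many $0$-definable sets to each $1$-analysable cover can separate the isomorphism classes. In particular, the simplicial groupoids of Corollary~\ref{definablecor} cannot in general be replaced by finite truncations.

Our last example shows that stable embeddedness of the fibres is a real restriction, even in a finite language.

\begin{example}\label{notse}
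Let $\U$ consist of infinite $\mathbb F_2$-vector spaces $V$ and $W$ with a nondegenerate pairing, and a model $A$ of the theory of $(\mathbb Z,+1)$. For each $a\in A$ take a principal homogeneous space $P_a$ for $V$. Let $Q_a$ be the quotient of $P_a\times W\times\mathbb F_2$ by
$$(p+v,w,\epsilon)\sim(p,w,\epsilon+\langle v,w\rangle),$$
and put $S_a=Q_a\sqcup P_{a-1}$. With symbols for the actions and the quotient maps, this is by Lemma~\ref{categorical} a $1$-analysable cover in a finite language. Its automorphism group over $\U$ is $V^A$.

Let $c\subseteq A$ be finite and nonempty, and let $S_c$ be the union of the fibres over $c$. Choose $a\in c$ with $a+1\notin c$. A point $p\in P_a$ defines the subset $\{[p,w,0]:w\in W\}$ of $Q_a$. Every nonzero element of the $a$th factor of $V^A$ moves this subset. On the other hand, every finite subset of $S_c$ is fixed pointwise by such an element, since it is disjoint from $P_a$ and involves only finitely many $w$. So $(\U,S_c)$ is not stably embedded.
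\end{example}

Our constructions use the tower in an essential way, since it is what makes extensions of frames unique up to a change of chart. We do not know whether there is a comparable description of co-analysable covers, where the successive fibrations may themselves need parameters.

\bigskip

\end{document}
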